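\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}{Question}

\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\smallfrown}

\title{A short proof that locally countable graphs have small Borel chromatic
numbers in the Laver and Miller models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Banerjee and Gaspar showed that, in the Miller and Laver models, certain
locally countable $F_\sigma$ graphs on compact totally disconnected spaces are
covered by Borel independent sets from the ground model. We give a short proof
that treats both forcings at once and uses no ranks, frontiers or minimality.
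It applies to every locally countable analytic graph on every Polish space.
\end{abstract}

\section*{Acknowledgements}

The theorem reproved here and its applications are due to Raiean Banerjee and
Michel Gaspar \cite{BG}. Other borrowed ideas are credited in the introduction.

\section{Introduction}

A \emph{graph} on a Polish space $X$ is a symmetric irreflexive relation
$G\subseteq X^2$. It is \emph{locally countable} if each point has countably
many neighbours, and a set is \emph{$G$-independent} if it contains no edge. The
\emph{Borel chromatic number} $\chi_B(G)$ is the least size of a cover of $X$
by Borel $G$-independent sets. The basic example is eventual equality $E_0$ on
$2^\omega$, with the diagonal removed.

Borel chromatic numbers come from \cite{KST}. Their uncountable values were
treated as cardinal characteristics in \cite{Ge} and \cite{GG}, and the latter
paper asked whether $\chi_B(E_0)<\mathfrak b$ is consistent. Banerjee and Gaspar
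answered this with the following theorem \cite[Theorem 3.1]{BG}. Let $G$ be an
$F_\sigma$ graph on a compact totally disconnected Polish space $X$. Then the
Borel $G$-independent sets coded in the ground model cover $X$
\begin{itemize}
\item[(a)] in the Miller model, if $G$ is locally countable;
\item[(b)] in the Laver model, if $G$ is $\ell$-unbounded, a strengthening of
local countability recalled in Section~\ref{main}.
\end{itemize}
For a class of closed graphs that includes the locally countable ones, Zapletal
had obtained a cover by compact independent sets in the Miller model
\cite{Za2}. Related results on equivalence relations on a single tree are in
\cite{KSZ,Do}.

The proof in \cite{BG} attaches a guiding real to each node of a tree and
analyses these reals through ranks, frontiers and minimality. It then carries
numerical estimates on the closed parts of $G$ through the iteration. We replace
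all of this by a statement that mentions no graph: \emph{a name for a new real
below one condition, and any name for a real below another, can be separated by
an open set without lengthening the stems at finitely many given coordinates}
(Lemma~\ref{sep}). A routine fusion finishes the proof. Local countability is
used only to list the neighbours of a point. The result, Theorem~\ref{thm},
contains (a) and (b), and it needs neither compactness, total disconnectedness,
the $F_\sigma$ hypothesis nor $\ell$-unboundedness.

The tools are classical. Section~\ref{prelim} is a version of Laver's analysis
of his iteration \cite{La}, including the compactness argument that yields
guiding reals. Alternating between two fusions along consecutive intervals is a
familiar device for superperfect trees. Separating two parts of a condition at
the first coordinate where they differ is standard for iterated Sacks forcing
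(see \cite{BL}), and the faithful conditions of \cite{GG,BG} serve a similar
purpose. Borel sets of generics over a countable model are a basic tool of
\cite{Za1}, and such generics are compared along an iteration in \cite{Sc}.
Our contribution is Lemma~\ref{sep} and the observation that it suffices.

Section~\ref{prelim} fixes notation and produces guiding reals.
Section~\ref{main} proves the theorem. Section~\ref{reg} recalls its application
to regularity properties, and Section~\ref{questions} returns to the questions
of \cite{BG}.

\section{Guiding reals and pure extensions}\label{prelim}

A \emph{Miller tree} is a nonempty tree $T\subseteq\omega^{<\omega}$ in which
every node extends to a splitting node and every splitting node has infinitely
many immediate successors. Its \emph{stem} is its shortest splitting node. It is
a \emph{Laver tree} if every node extending the stem splits. Throughout, $\Q$ is
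either the set of Miller trees or the set of Laver trees, ordered by inclusion.
Write $S\le_0T$ if $S\subseteq T$ and the two trees have the same stem.

Let $t$ be the least immediate successor of the stem of $T\in\Q$. Cut $T$ into
\[
T^0=\{u\in T: t\not\subseteq u\}\quad\text{and}\quad
T^1=\{u\in T: u\subseteq t\text{ or }t\subseteq u\},
\]
and continue by $T^\emptyset=T$ and $T^{s\cat i}=(T^s)^i$. Write $S\le_nT$ if
$S^s\le_0T^s$ for all $s\in2^n$. This says that $S\subseteq T$ and that the
stems of the trees $T^s$, $s\in 2^n$, still split in $S$. So these are the usual
Axiom A orders, taken along a subsequence. We use two properties of the cuts.
\begin{itemize}
\item[(P1)] The sets of branches $[T^s]$, $s\in2^n$, partition $[T]$. If
$S_s\le_0T^s$ for all $s\in2^n$, then $S=\bigcup_sS_s$ is in $\Q$ and $S^s=S_s$
for all $s\in 2^n$.
\item[(P2)] Let $a\ne b$ in $\omega^\omega$. For all large $n$, there are no
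$T\in\Q$ and $s\in2^n$ with $a,b\in[T^s]$.
\end{itemize}
The first follows by induction on $n$. For the second, if $a$ is a branch of a
tree whose stem has length $l$, then after at most $a(l)+1$ cuts the part
containing $a$ has a longer stem. So if $a(m)\ne b(m)$, any
$n\ge\sum_{l\le m}(a(l)+1)$ works.

Let $\P_\alpha$ be the countable support iteration of $\Q$ of length $\alpha$.
For a generic filter $H$, let $H_\gamma$ be its restriction to $\P_\gamma$, and
let $h_\gamma$ be the generic real at coordinate $\gamma$. The letter $F$ always
denotes a finite set of coordinates. Put
\[
q\le_{F,n}p\iff q\le p\ \text{ and }\
q\res\gamma\Vdash q(\gamma)\le_np(\gamma)\text{ for all }\gamma\in F.
\]
For $\sigma:F\to2^n$, the \emph{piece} $p^\sigma$ is obtained from $p$ by
replacing $p(\gamma)$ with $p(\gamma)^{\sigma(\gamma)}$ for each $\gamma\in F$.
By (P1), a generic filter containing $p$ contains exactly one of these finitely
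many pieces. If $q\le_{F,n}p$, then $q^\sigma\le p^\sigma$ for every $\sigma$.

We take the following standard facts for granted; see \cite{La}, \cite{Mi} and
\cite[\S\S5, 7]{Ba}.

\begin{fact}\label{std}\leavevmode
\begin{itemize}
\item[(i)] If $T\in\Q$ and $\dot a$ is a $\Q$-name for an element of a finite
set in $V$, then some $S\le_0T$ decides $\dot a$.
\item[(ii)] (Fusion.) Suppose $p_{j+1}\le_{F_j,n_j}p_j$ for all $j$, where
$n_0<n_1<\cdots$ and the sets $F_0\subseteq F_1\subseteq\cdots$ cover the
supports of all the $p_j$. Then there is $q$ with $q\le_{F_j,n_j}p_j$ for all
$j$.
\item[(iii)] (Covering.) If $p\Vdash\dot a\in V$, then for all $F,n$ there are
$q\le_{F,n}p$ and a countable set $A$ with $q\Vdash\dot a\in A$.
\item[(iv)] In $V[H_\gamma]$, the \emph{tails} $p\res[\gamma,\alpha)$ form, up
to equivalence, the countable support iteration of $\Q$ on $[\gamma,\alpha)$.
\item[(v)] A condition $p$ is in $H$ if and only if, for every $\delta$,
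$h_\delta$ is a branch of the tree $p(\delta)$ as evaluated by $H_\delta$.
\end{itemize}
\end{fact}

Suppose $r\in\P_\gamma$ forces that $\dot u$ is a tail, and let
$F\subseteq\gamma$. By (iii), some $r'\le_{F,0}r$ confines $\dot u$ to countably
many tails from $V$, and so confines its support to a countable set from $V$.
Then $r'\cat\dot u$ can be read as a condition of $\P_\alpha$. We call this step
\emph{gluing}.

\begin{lem}[Pure decision]\label{pure}
If $p\in\P_\alpha$ and $\dot a$ names an element of a finite set in $V$, then
for every $F$ some $q\le_{F,0}p$ decides $\dot a$.
\end{lem}

\begin{proof}
Induct on $|F|$, the case $F=\emptyset$ being trivial. Let $\gamma=\max F$. In
$V[H_{\gamma+1}]$, extend the tail of $p$ to decide $\dot a$, and glue. The
decided value has a $\P_{\gamma+1}$-name. In $V[H_\gamma]$, decide it by a
$\le_0$-extension at coordinate $\gamma$, using Fact~\ref{std}(i). The value now
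has a $\P_\gamma$-name, and the induction hypothesis for $F\setminus\{\gamma\}$
applies to it.
\end{proof}

\begin{lem}[Amalgamation]\label{amal}
Let $\sigma,\tau:F\to2^n$, $r_\sigma\le_{F,0}p^\sigma$ and
$r_\tau\le_{F,0}p^\tau$. Suppose that either $\sigma=\tau$ and $r_\sigma=r_\tau$,
or $\sigma$ and $\tau$ first differ at $\gamma$ and
$r_\sigma\res\gamma=r_\tau\res\gamma$. Then there is $q\le_{F,n}p$ with
$q^\sigma\le r_\sigma$ and $q^\tau\le r_\tau$.
\end{lem}

\begin{proof}
Let $q(\delta)$ name the tree obtained from $p(\delta)$ as follows. For each
$\rho\in\{\sigma,\tau\}$ with $r_\rho\res\delta\in H_\delta$, put
$r_\rho(\delta)$ in place of $p(\delta)^{\rho(\delta)}$ if $\delta\in F$, and in
place of the whole of $p(\delta)$ if $\delta\notin F$. When $\sigma\ne\tau$, the
two instructions do not conflict. They coincide for $\delta<\gamma$, and they
concern different parts of the tree for $\delta=\gamma$. For $\delta>\gamma$ at
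most one applies, since $r_\sigma\res\delta$ and $r_\tau\res\delta$ are
incompatible. By (P1) we have $q\le_{F,n}p$, and
$q^\rho\res\delta\le r_\rho\res\delta$ follows by induction on $\delta$.
\end{proof}

From now on, a \emph{real} is an element of $2^\omega$.

\begin{lem}[Guiding reals]\label{guide}
For all $p,F,n$ and every name $\dot x$ for a real, there is a finite set
$Z\subseteq2^\omega$ such that, for every clopen $C$ disjoint from $Z$, some
$q\le_{F,n}p$ forces $\dot x\notin C$. If $n=0$, we can take $|Z|=1$.
\end{lem}

\begin{proof}
For each $l$, apply Lemmas \ref{pure} and \ref{amal} to one piece after another.
This gives $q_l\le_{F,n}p$ and reals $z_l^\sigma$ such that
$q_l^\sigma\Vdash\dot x\res l=z_l^\sigma\res l$ for all $\sigma:F\to2^n$. By
compactness, the finite tuples $(z_l^\sigma)_\sigma$ converge along a
subsequence to a tuple $(z^\sigma)_\sigma$. Let $Z$ be the set of its entries.
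If $C$ is clopen and misses $Z$, then $q_l\Vdash\dot x\notin C$ for all large
$l$ in the subsequence. If $n=0$, there is only one $\sigma$.
\end{proof}

We call such a $Z$ a \emph{guiding set} for $(p,F,n,\dot x)$.

\section{Building Borel independent sets}\label{main}

Spaces and definable sets from $V$ are reinterpreted in generic extensions
through their codes.

\begin{thm}\label{thm}
Let $G$ be a locally countable analytic graph on a Polish space $X$. After a
countable support iteration of Miller forcing or of Laver forcing, of any
length, every point of $X$ lies in a Borel $G$-independent set coded in $V$. In
particular, $\chi_B(G)\le|2^\omega\cap V|$ in the extension.
\end{thm}

This clearly contains part (a) of the theorem of \cite{BG}. For part (b), let
$G=\bigcup_nC_n$ with each $C_n$ closed. Let $\ell(x,y)$ be
$1+\min\{n:(x,y)\in C_n\}$ on $G$, $0$ on the diagonal, and $\infty$ elsewhere.
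The graph is \emph{$\ell$-unbounded} if, for each edge $(x,y)$, we have
$\ell(z,y)>\ell(x,y)$ for all $z\ne x$ sufficiently close to $x$. In that case
each set $\{x:\ell(x,y)=n\}$ with $n<\omega$ is discrete, hence countable. So
$G$ is locally countable, and Theorem~\ref{thm} applies.

Iterations of length $\omega_2$ over a model of CH give the following.

\begin{cor}[\cite{BG}]
In the Miller model $\chi_B(E_0)<\mathfrak d$, and in the Laver model
$\chi_B(E_0)<\mathfrak b$.
\end{cor}

The next lemma is the main step. For $s\in2^{<\omega}$, let $[s]$ be the set of
reals extending $s$.

\begin{lem}[Separation]\label{sep}
Let $p,p'\in\P_\alpha$, let $\dot x,\dot y$ be names for reals, and suppose
$p\Vdash\dot x\notin V$. For every $F$ there are $q\le_{F,0}p$,
$q'\le_{F,0}p'$ and an open set $U\subseteq2^\omega$ such that
\[q\Vdash\dot x\in U\quad\text{and}\quad q'\Vdash\dot y\notin U.\]
\end{lem}

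\begin{proof}
Let $Z_0=\{z\}$ be a guiding set for $(p',F,0,\dot y)$. We divide
$2^\omega\setminus\{z\}$ into clopen rings around $z$, and make $\dot y$ avoid
the even rings and $\dot x$ the odd ones.

Let $\dot w_i$ be $\dot y$ for even $i$ and $\dot x$ for odd $i$. Start with
$r_0=p'$, $r_1=p$, $F_0=F$ and $k_0=0$. For $i=0,1,2,\dots$ do the following.
\begin{itemize}
\item[(1)] Choose $F_{i+1}\supseteq F_i$, with the usual bookkeeping so that
these sets eventually cover the supports of all the conditions constructed. Let
$Z_{i+1}$ be a guiding set for $(r_{i+1},F_{i+1},i+1,\dot w_{i+1})$.
\item[(2)] As $Z_{i+1}$ is finite, there is $k_{i+1}>k_i$ with
$Z_{i+1}\cap[z\res k_{i+1}]\subseteq\{z\}$.
\item[(3)] Since $Z_i\cap[z\res k_i]\subseteq\{z\}$, the clopen set
$R_i=[z\res k_i]\setminus[z\res k_{i+1}]$ misses $Z_i$. So we can choose
$r_{i+2}\le_{F_i,i}r_i$ forcing $\dot w_i\notin R_i$.
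\end{itemize}
Let $q'\le_{F,0}p'$ be a fusion of $r_0,r_2,\dots$, and let $q\le_{F,0}p$ be a
fusion of $r_1,r_3,\dots$. Put $U=\bigcup_{i\text{ even}}R_i$. Then
$q'\Vdash\dot y\notin U$. The condition $q$ forces that $\dot x$ avoids the odd
rings, and that $\dot x\ne z$, because $z\in V$. The rings cover
$2^\omega\setminus\{z\}$, so $q\Vdash\dot x\in U$.
\end{proof}

We apply this to two pieces of a single condition.

\begin{lem}\label{pieces}
Let $\sigma,\tau:F\to2^n$ first differ at $\gamma$. Let $\dot x,\dot y$ be names
for reals, and suppose $p\Vdash\dot x\notin V[H_\gamma]$. Then there are
$q\le_{F,n}p$ and a $\P_\gamma$-name $\dot U$ for (a code of) an open set such
that
\[q^\sigma\Vdash\dot x\in\dot U\quad\text{and}\quad
q^\tau\Vdash\dot y\notin\dot U.\]
\end{lem}

\begin{proof}
Let $r=p^\sigma\res\gamma=p^\tau\res\gamma$. In $V[H_\gamma]$, where
$r\in H_\gamma$, apply Lemma~\ref{sep} to the tails of $p^\sigma$ and $p^\tau$
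and the set $F\setminus\gamma$. This is allowed by Fact~\ref{std}(iv). Let
$\dot u,\dot v,\dot U$ name the two resulting tails and the open set. Gluing
twice gives $r'\le_{F\cap\gamma,0}r$ with $r'\cat\dot u\le_{F,0}p^\sigma$ and
$r'\cat\dot v\le_{F,0}p^\tau$. Now apply Lemma~\ref{amal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The space $X$ is Borel isomorphic to a Borel subset of $2^\omega$, and the
isomorphism persists in generic extensions. So we may assume $X=2^\omega$. By
the Lusin--Novikov theorem \cite[18.10]{Ke}, there are Borel maps
$f_i:2^\omega\to2^\omega$, $i\in\omega$, such that every neighbour of any $x$ is
of the form $f_i(x)$. (If $G$ is analytic but not Borel, first enlarge it to a
Borel set with countable sections, by reflection \cite[\S35.C]{Ke}.) We may take
$f_0$ to be the identity.

A real of $V$ lies in its own singleton, which is independent. Any other real of
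the extension first appears at some stage $\alpha>0$. By density, it is
therefore enough to prove the following. If $p\in\P_\alpha$ forces that
$\dot x$ is a real lying in no $V[H_\gamma]$ with $\gamma<\alpha$, then some
$q\le p$ forces $\dot x$ into a Borel independent set coded in $V$.

\medskip\noindent\emph{The condition.}
Take a countable elementary submodel $M$ of a large $H(\theta)$ containing
$\P_\alpha,p,\dot x$ and codes for the $f_i$. List the dense subsets of
$\P_\alpha$ that belong to $M$ as $D_0,D_1,\dots$. Write $M\cap\alpha$ as an
increasing union of finite sets $F_j$. Starting from $p_0=p$, choose
$p_{j+1}\le_{F_j,j}p_j$ in $M$ so that:
\begin{itemize}
\item[(A)] $p_{j+1}$ forces that the generic filter meets $D_j\cap M$;
\item[(B)] whenever $i\le j$ and $\sigma,\tau:F_j\to2^j$ first differ at
$\gamma$, there is a $\P_\gamma$-name $\dot U\in M$ for an open set with
$p_{j+1}^\sigma\Vdash\dot x\in\dot U$ and
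$p_{j+1}^\tau\Vdash f_i(\dot x)\notin\dot U$.
\end{itemize}
For (A), apply Fact~\ref{std}(iii) in $M$ to a name for a member of $D_j$ in the
generic filter; the resulting countable set is a subset of $M$. For (B), apply
Lemma~\ref{pieces} finitely many times in $M$. Each requirement, once met, is
preserved by $\le_{F_j,j}$-extensions. Let $q$ be a fusion of the $p_j$.

\medskip\noindent\emph{The set.}
Let $\mathcal H$ be the set of filters on $\P_\alpha\cap M$ that contain every
$p_j$ and meet every $D_j$. It is a $G_\delta$ subset of $2^{\P_\alpha\cap M}$.
Its members are generic over $M$, so the forcing theorem and Fact~\ref{std}(v)
apply to them through the transitive collapse of $M$. The value $x_H$ of
$\dot x$ under $H$ depends continuously on $H\in\mathcal H$. We claim that
\begin{equation}\label{star}
x_H\ne f_i(x_{H'})\quad\text{for all distinct $H,H'\in\mathcal H$ and all $i$.}
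\end{equation}

By Fact~\ref{std}(v), there is a least $\gamma\in M\cap\alpha$ at which the
generic reals $h_\gamma,h'_\gamma$ of the two filters differ, and
$H_\gamma=H'_\gamma$. Take $j\ge i$ so large that $\gamma\in F_j$ and (P2) holds
for $h_\gamma,h'_\gamma$ with $n=j$. Let $\sigma,\tau:F_j\to2^j$ be such that
$p_{j+1}^\sigma\in H$ and $p_{j+1}^\tau\in H'$. For $\delta\le\gamma$ in $F_j$,
both filters evaluate $p_{j+1}(\delta)$ to the same tree $T$, and
$h_\delta\in[T^{\sigma(\delta)}]$ and $h'_\delta\in[T^{\tau(\delta)}]$. Hence
$\sigma$ and $\tau$ agree below $\gamma$, by (P1), and differ at $\gamma$, by
(P2). The name $\dot U$ given by (B) is a $\P_\gamma$-name, so it yields the same
open set $U$ under both filters. By (B) and the absoluteness of Borel codes,
$x_H\in U$ and $f_i(x_{H'})\notin U$. This proves \eqref{star}.

Let $B=\{x_H:H\in\mathcal H\}$. By \eqref{star} with $i=0$, the map
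$H\mapsto x_H$ is injective, so $B$ is Borel by the Lusin--Souslin theorem
\cite[15.1]{Ke}. By \eqref{star} and the choice of the $f_i$, the set $B$ is
independent. The statements ``$B$ is independent'' and ``$x_H\in B$ for all
$H\in\mathcal H$'' are $\boldsymbol\Pi^1_1$, so they remain true in the
extension. Finally, by (A), $q$ forces that the intersection of the generic
filter with $M$ belongs to $\mathcal H$. Thus $q\Vdash\dot x\in B$.
\end{proof}

\section{A consequence for regularity properties}\label{reg}

We recall how Banerjee and Gaspar use the theorem to answer a question of
Fischer, Friedman and Khomskii \cite[Question 6.3]{FFK}. For a forcing
$\mathbb T$ consisting of trees, a set $A$ is \emph{$\mathbb T$-measurable} if
every $T\in\mathbb T$ has an extension $S$ with $[S]\subseteq A$ or
$[S]\cap A=\emptyset$. It is \emph{$\mathbb T$-null} if the second alternative
can always be arranged.

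\begin{fact}\label{char}\leavevmode
\begin{itemize}
\item[(i)] If for every real $r$ there is a dominating real over $L[r]$, then
all $\boldsymbol\Sigma^1_2$ sets are Laver measurable \cite{BrL}.
\item[(ii)] If all $\boldsymbol\Delta^1_2$ sets are Silver measurable, then some
real avoids every Silver null Borel set coded in $L$ \cite{Ik}.
\end{itemize}
\end{fact}

\begin{cor}[\cite{BG}]
After a countable support iteration of Laver forcing of length $\omega_1$ over
$L$, all $\boldsymbol\Sigma^1_2$ sets are Laver measurable, but some
$\boldsymbol\Delta^1_2$ set is not Silver measurable.
\end{cor}

\begin{proof}
Each real $r$ appears at a countable stage, and the next Laver real is
dominating over $L[r]$. So Fact~\ref{char}(i) gives the first assertion. Borel
sets are Silver measurable, and every Silver tree has two distinct
$E_0$-related branches. Hence Borel $E_0$-independent sets are Silver null. By
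Theorem~\ref{thm}, those coded in $L$ cover $2^\omega$, and
Fact~\ref{char}(ii) gives the second assertion.
\end{proof}

\section{Questions}\label{questions}

Questions 1 and 3 of \cite{BG} ask whether the theorem extends to other Polish
spaces and to analytic graphs. For locally countable graphs, Theorem~\ref{thm}
answers both positively. In particular, compactness is not needed, contrary to a
conjecture made there.

Our proof depends on listing the neighbours of a point by countably many Borel
maps. It therefore does not settle Question 2 of \cite{BG}, whose Miller case
reads as follows.

\begin{quest}
Let $G$ be an $F_\sigma$ graph on $2^\omega$ with no perfect clique. Do the
Borel $G$-independent sets coded in the ground model cover $2^\omega$ in the
Miller model?
\end{quest}

\end{document}
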